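\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Rogue Waves Require Dirac Monopole Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In known examples, the virtual Dirac monopoles of a rogue wave collide on the real axis, where the wave then vanishes. We prove that such collisions are unavoidable. For a Schr\"odinger equation with any smooth local nonlinearity, integrable or not, and in any dimension, a wave localized in space and time on a uniform background must have a zero. In one dimension the collisions obey an exact sum rule that fixes their signed mass coordinates in terms of the kinetic energy. For an $n$th-order rogue wave with arbitrary parameters, this sum lies strictly between $N$ and $2N$, where $N=2n(n+1)$ is the number of monopoles. For the wave of highest peak we prove, at every order, that exactly $4n$ monopoles collide on the real axis at the peak time.
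\end{abstract}
\maketitle

\emph{Introduction}---A Dirac monopole is attached to a node of a wave function, where the phase is undefined \cite{Dirac}. Rogue waves (RWs) of the cubic nonlinear Schr\"odinger equation (NLSE) have such nodes. Their $\pi$ phase jumps have been computed and measured \cite{Kedziora,Xu}, and related dislocations occur in some breathers \cite{Karjanto}. Zhao \emph{et al.} \cite{Zhao} continued the RW density to a complex coordinate and identified its zeros with virtual monopoles. They proposed that monopole collisions make a RW appear and disappear. Their evidence was the explicit waves of orders one to three, together with a numerical equality between energy transfer and monopole flux up to order ten. Later work found monopoles of higher charge in other exact solutions \cite{Qin}. These studies do not decide whether collisions are necessary, or whether they have a role outside integrable models.

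In this Letter we settle both questions for collisions on the real axis. We derive a balance law that does not contain the nonlinearity, and deduce that every RW must have such collisions. We then evaluate the resulting sum rule for all rational RWs, and prove for every order the collision count proposed in Ref.~\cite{Zhao}. Our balance law is related in spirit to the Josephson--Anderson relation between phase slips and energy in superfluids \cite{Anderson}. It uses dilation multipliers, as do the known virial and Pohozaev identities on a nonzero background \cite{Maris,Alejo}. The additional ingredient is to pair the phase with the mass coordinate.

\emph{Monopole collisions and a local balance law}---Consider smooth solutions of
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+f(\rho)\psi=0,\qquad \rho=|\psi|^2, \label{nls}
\end{equation}
where $f$ is any smooth real function with $f(1)=0$. The cubic NLSE, with the background rotation removed, has $f=\rho-1$. Put
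\[
j=\im(\bar\psi\psi_x),\qquad e_\pm=\tfrac12|\psi_x|^2\pm W,
\]
with $W(\rho)=\int_1^\rho f$. Where $\psi\ne0$, the phase $\theta$ defines the closed form $\dd\theta=\im(\bar\psi\,\dd\psi)/\rho$. Its component $\theta_x=j/\rho$ is the vector potential of Ref.~\cite{Zhao} on the real axis.

A complex zero of $\psi(\cdot,t)$ and its mirror image form a pair of opposite monopoles. They meet on the real axis exactly when $\psi$ vanishes at a real point $(x_a,t_a)$. We therefore call such a zero a \emph{collision}; this definition needs no analytic continuation. An isolated collision has the index
\[
\nu_a=-\frac1{2\pi}\oint\dd\theta ,
\]
taken counterclockwise in the $(x,t)$ plane. If a simple zero crosses the real axis upward, then $\nu_a=1$ and the phase step flips from $-\pi$ to $+\pi$.

Equation (\ref{nls}) gives the conservation laws
\begin{gather*}
\rho_t+j_x=0,\qquad (e_-)_t=(\re\bar\psi_x\psi_t)_x,\\
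j_t+(e_+-\im\bar\psi\psi_t)_x=0 .
\end{gather*}
The first defines the \emph{mass coordinate} $m$, up to a constant, by $\dd m=\rho\,\dd x-j\,\dd t$. We write $m_a=m(x_a,t_a)$. The other two say that the smooth forms
\[
H=e_-\dd x+\re(\bar\psi_x\psi_t)\dd t,\quad P=\im(\bar\psi\,\dd\psi)-e_+\dd t
\]
are closed. Define
\begin{equation}
\Omega=xP+tH-m\,\dd\theta . \label{omega}
\end{equation}
Away from the collisions,
\begin{align}
\dd\Omega&=\dd x\wedge P+\dd t\wedge H-\dd m\wedge\dd\theta\nonumber\\
&=\big[(\rho\theta_t-e_+)-e_--(\rho\theta_t+j\theta_x)\big]\dd x\wedge\dd t\nonumber\\
&=-\big(|\psi_x|^2+j^2/\rho\big)\,\dd x\wedge\dd t . \label{domega}
\end{align}
The nonlinearity has dropped out, and the right side has a fixed sign. It is also locally bounded, because $j^2/\rho\le|\psi_x|^2$.

\textbf{Theorem 1.} \emph{Let $\Sigma$ be a bounded domain with piecewise smooth boundary. If $\psi$ has no zero on $\partial\Sigma$ and finitely many in $\Sigma$, then}
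\begin{equation}
\iint_\Sigma\Big(|\psi_x|^2+\frac{j^2}{\rho}\Big)
=2\pi\sum_a\nu_am_a-\oint_{\partial\Sigma}\Omega . \label{balance}
\end{equation}

\emph{Proof.} Remove a disc $\Sigma_a$ of radius $r$ around each zero and apply Stokes' theorem to (\ref{domega}). It suffices to show that $\oint_{\partial\Sigma_a}\Omega\to2\pi\nu_am_a$ as $r\to0$. The smooth part $xP+tH$ contributes nothing in this limit.

For the last term, let $\chi_\delta(s)=s\chi(s/\delta)$, where $\chi$ is smooth, zero for $|s|\le1$ and one for $|s|\ge2$. The form $\chi_\delta(m-m_a)\dd\theta$ vanishes near the zero, so Stokes' theorem applies to it on the whole disc. The coefficient $\im\bar\psi\psi_t+j^2/\rho$ of $\dd m\wedge\dd\theta$ is bounded, and $\chi_\delta'$ is bounded uniformly in $\delta$. The set $m=m_a$ has zero area in $\Sigma_a$, since $m$ increases strictly with $x$ there. Dominated convergence as $\delta\to0$ gives
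\[
\oint_{\partial\Sigma_a}(m-m_a)\,\dd\theta=\iint_{\Sigma_a}\dd m\wedge\dd\theta=O(r^2).
\]
Hence $-\oint m\,\dd\theta\to2\pi\nu_am_a$. \hfill$\square$

\emph{Sum rule for localized waves}---We call a solution \emph{localized} if $|\psi|\to1$ as $|x|+|t|\to\infty$ and
\[
\mathcal E=|\psi_x|^2+|\psi_t|^2+(\rho-1)^2
\]
is integrable over space-time. No decay rate, symmetry or analyticity is assumed.

\textbf{Theorem 2.} \emph{For every $f$, a nonconstant localized solution has at least two collisions. If their number is finite, then $\sum_a\nu_a=0$ and}
\begin{equation}
2\pi\sum_a\nu_am_a=\iint_{\mathbb R^2}\Big(|\psi_x|^2+\frac{j^2}{\rho}\Big)\dd x\,\dd t . \label{sum}
\end{equation}

\emph{Proof.} We may assume that there are finitely many zeros, possibly none. Since $\mathcal E$ is integrable, there are circles of radii $R\to\infty$ on which $\eta=R\oint\mathcal E\,\dd s\to0$. On these circles $\rho$ is close to $1$, so $|W|\le C(\rho-1)^2$. The Cauchy--Schwarz inequality gives $\oint|\dd\theta|\le C\sqrt\eta$. The winding number is an integer, so it vanishes for large $R$, and $\sum\nu_a=0$.

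Put $\Phi=m-x$. Then $\dd\Phi=(\rho-1)\dd x-j\,\dd t$ and
\[
\Omega=x(\rho-1)\dd\theta-xe_+\dd t+tH-\Phi\,\dd\theta .
\]
The first three terms are bounded by $CR\mathcal E$. In the last we may subtract a constant from $\Phi$, because $\oint\dd\theta=0$. Thus
\[
\Big|\oint\Phi\,\dd\theta\Big|\le\oint|\dd\Phi|\oint|\dd\theta|\le C\eta .
\]
So $\oint\Omega\to0$, and (\ref{sum}) follows from (\ref{balance}).

If the right side of (\ref{sum}) vanishes, then $\psi_x\equiv0$. This forces $\rho\equiv1$ and then $\psi_t\equiv0$. Otherwise some $\nu_a$ is nonzero, and $\sum\nu_a=0$ requires another of opposite sign. \hfill$\square$

The Peregrine wave \cite{Peregrine} shows that the number two is optimal, and it provides a check of (\ref{sum}). It is
\[
\psi=1-4(1+2it)/\tau_1,\qquad \tau_1=1+4x^2+4t^2,
\]
with $m=x+8x/\tau_1$. Its collisions are at $(\pm\sqrt3/2,0)$, with $\nu=\pm1$ and $m=\pm3\sqrt3/2$. The left side of (\ref{sum}) is therefore $6\sqrt3\pi$. On the right, $\iint|\psi_x|^2=8\pi$. With $s=4(x^2+t^2)$, integration over the polar angle gives
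\[
\iint\frac{j^2}{\rho}=\frac\pi4\int_0^\infty\!\Big[1+\frac8{(s+1)^2}-\frac{|s-3|\sqrt{s+9}}{(s+1)^{3/2}}\Big]\dd s .
\]
The last term is the modulus of the derivative of $(s+9)^{3/2}(s+1)^{-1/2}$. The result is $(6\sqrt3-8)\pi$, as required.

Collisions are also forced in higher dimensions and in breathers.

\textbf{Theorem 3.} \emph{(a) In any space dimension $D$, with $\partial_x$ replaced by $\nabla$, every nonconstant localized solution has a zero.}

\emph{(b) Let $D=1$ and $W\ge0$. Let $\psi$ be nonconstant and periodic in $t$, with $|\psi|\to1$ uniformly as $|x|\to\infty$ and $\mathcal E$ integrable over one period. Then there are at least two collisions per period.}

\emph{Proof.} (a) If $\psi$ has no zero, $\theta$ is globally defined. Mass, energy and momentum conservation give, respectively,
\begin{gather*}
\partial_t[(\rho-1)\theta]+\nabla\!\cdot(\theta\rho\nabla\theta)=(\rho-1)\theta_t+\rho|\nabla\theta|^2,\\
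\partial_t(te_-)-\nabla\!\cdot(t\re\psi_t\nabla\bar\psi)=e_-,\\
\partial_t[(\rho-1)x\cdot\nabla\theta]+\nabla\!\cdot J=|\nabla\psi|^2-D[(\rho-1)\theta_t+e_-].
\end{gather*}
Here $J=\re[(x\cdot\nabla\psi)\nabla\bar\psi]-x[(\rho-1)\theta_t+e_-]$. Add $D$ times the first two identities to the third. This writes $|\nabla\psi|^2+D\rho|\nabla\theta|^2$ as a space-time divergence. Integrate over a large ball of radius $R$, and choose the constant in $\theta$ so that its mean on the boundary sphere is zero. By the Poincar\'e inequality, the flux is at most $CR\oint\mathcal E$. This tends to zero along a sequence of radii. Hence $\nabla\psi\equiv0$ and $\psi$ is constant, a contradiction.

(b) Suppose there are finitely many zeros per period. The change of $m$ over a period is a constant, equal to $-\int j\,\dd t$ at every $x$. It vanishes because $j$ is square integrable, so $\Omega-tH$ is periodic. Its differential is $-(e_++j^2/\rho)\,\dd x\wedge\dd t$. Repeat the proof of Theorem 1 on one period of the strip $|x|\le R$. The horizontal sides cancel. The vertical sides are estimated as in Theorem 2, along a sequence with $R\int\mathcal E(\pm R,t)\,\dd t\to0$. Over one period we obtain $\sum\nu_a=0$ and
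\[
2\pi\sum\nu_am_a=\iint(e_++j^2/\rho)>0 .\qquad\square
\]

Localization in time alone does not force collisions: Akhmediev breathers of small amplitude have no zeros \cite{Karjanto}.

\emph{Collisions and energy transfer in high-order rogue waves}---Now let $f=\rho-1$. We use the following facts from Ref.~\cite{Ohta}, in our normalization. The general $n$th-order RW has $n-1$ free complex parameters besides translations. It has the form $\psi=g/\tau$, with polynomials $g$ and $\tau>0$. Both have highest-degree part $(x^2+t^2)^{n(n+1)/2}$, and
\begin{equation}
\rho=1+F_{xx},\qquad F=\ln\tau . \label{tau}
\end{equation}
In particular these waves are localized. The monopole number of Ref.~\cite{Zhao} is $N=2n(n+1)$, the degree of $g\bar g$.

\textbf{Theorem 4.} \emph{For every $n\ge1$ and all parameter values, the RW has a finite, nonzero number of collisions, and}
\begin{equation}
N<\sum_a\nu_am_a=N+\frac1{2\pi}\iint\frac{j^2}{\rho}<2N . \label{bounds}
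\end{equation}

\emph{Proof.} The zeros form a compact real algebraic set. If it were infinite it would contain a simple closed curve, since a real algebraic curve has an even number of half-branches at each point \cite{Milnor}. On this curve $\dd m=0$. But the curve meets some line $t=\mathrm{const}$ twice, and $m$ is strictly increasing on every such line. So the zeros are finite in number, and (\ref{sum}) applies.

We next need $\iint|\psi_x|^2=2\pi N$. This is the energy--flux relation reported in Refs.~\cite{Zhao,Ankiewicz}, and we include a short derivation. The conservation laws, (\ref{tau}) and the decay in $x$ give $j=-F_{xt}$ and $e_+-\im\bar\psi\psi_t=F_{tt}$. Equation (\ref{nls}) gives
\[
\im\bar\psi\psi_t=\tfrac14\rho_{xx}-\tfrac12|\psi_x|^2+\rho(\rho-1).
\]
Therefore
\[
F_{xx}+F_{tt}=\tfrac12|\psi_x|^2+e_--\tfrac14\rho_{xx}.
\]
The energy $\int e_-\dd x$ is conserved and tends to zero as $t\to\infty$, so it vanishes. At large radius $r$, the radial derivative of $F$ is $n(n+1)/r+O(r^{-2})$. The divergence theorem now yields $\frac12\iint|\psi_x|^2=2\pi n(n+1)$, which proves the equality in (\ref{bounds}).

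Finally, $j\not\equiv0$, since otherwise $\rho$ would be independent of $t$, hence equal to $1$, and $\psi_x$ would vanish. Also $|\psi_x|^2-j^2/\rho=\rho_x^2/4\rho\not\equiv0$. These two facts give the strict inequalities. \hfill$\square$

\emph{Monopoles of the highest rogue waves}---The RW with peak $2n+1$ at the origin is built by $n$ Darboux steps \cite{Akhmediev,Wang,BLM}, which we recall. The Lax pair is $\varphi_x=U\varphi$, $\varphi_t=V\varphi$, with
\begin{gather*}
U=-i\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix},\\
V=\lambda U+\frac i2\begin{pmatrix}\rho-1&\psi_x\\ \bar\psi_x&1-\rho\end{pmatrix},
\end{gather*}
where $\sigma_1,\sigma_3$ are Pauli matrices. Start from $\psi_0=1$. Given $\psi_k$, let $\varphi$ solve its Lax pair at $\lambda=i$ with $\varphi(0,0)=(1,1)^{\mathsf T}$, and set
\[
S=\frac{2\varphi\varphi^\dagger}{|\varphi|^2}-1=\begin{pmatrix}c&\sigma\\ \bar\sigma&-c\end{pmatrix}.
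\]
The gauge matrix $T=\lambda-iS$ produces $\psi_{k+1}=\psi_k+2\sigma$. Thus $\psi_k(0,0)=2k+1$, and $(-1)^n\psi_n$ is a RW of order $n$ as described above. In particular $\psi_n\to(-1)^n$ at infinity.

\textbf{Theorem 5.} \emph{Let $n\ge1$.}

\emph{(a) The function $\psi_n(Z,0)$ has exactly $n(n+1)$ complex zeros $Z_a$. All are simple, and exactly $2n$ are real. At $t=0$ each moves with velocity $i/Z_a$. The real ones have $\nu_a=\operatorname{sgn}x_a$.}

\emph{(b) There is no collision with $t\ne0$ in the disc $x^2+t^2<15/4$.}

Since $\psi_n(x,0)$ is real, each zero in (a) is also a zero of the mirror function. So all $N$ monopoles collide in pairs at $t=0$, with $4n$ on the real axis and $2n(n-1)$ off it. This is the count stated in Ref.~\cite{Zhao}. The velocity law reduces to its value $2/\sqrt3$ for $n=1$.

\emph{Proof of (a).} Put $t=0$, so that $\psi_k$ and $\varphi$ are real. The unit complex number $\zeta=\sigma+ic$ satisfies
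\begin{equation}
\zeta'=2i(\psi_k+\sigma)\zeta,\qquad\zeta(0)=1 . \label{zeta}
\end{equation}
It follows inductively that $\psi_k$ is even. Define $\kappa=k+\frac12$, $y=x\psi_k$, $Y=x\psi_{k+1}$ and
\[
w_k=\tfrac12y'+\tfrac i2(m_k+x\psi_k^2),\qquad m_k=\int_0^x\psi_k^2 .
\]
We prove by induction that
\begin{gather}
w_k'=2y+2i\psi_kw_k, \label{w1}\\
w_k=\zeta(\kappa-iy),\qquad w_{k+1}=\zeta(\kappa+1+iY). \label{w2}
\end{gather}
We shall use the identity, valid for real $a$ and $b$,
\begin{equation}
\zeta\re[\zeta(a+ib)]-\sigma\zeta(a+ib)=-ib . \label{alg}
\end{equation}

Equation (\ref{w1}) holds for $w_0=\frac12+ix$. Assume it for $k$, and let $E=w_k-\zeta(\kappa-iy)$. Using (\ref{zeta}), (\ref{alg}) and $y'=2\re w_k$, we find
\[
E'=2i\psi_kE+2i\zeta\re E .
\]
Since $E(0)=0$, we get $E\equiv0$. Next, $\psi_{k+1}^2-\psi_k^2=2c'$ gives
\[
w_{k+1}-w_k=(x\zeta)'=\zeta+i(y+Y)\zeta ,
\]
which proves the second formula in (\ref{w2}). Differentiating that formula and using (\ref{alg}) gives (\ref{w1}) for $k+1$. This closes the induction.

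As $2\sigma=(Y-y)/x$, the real parts of (\ref{w2}) read
\begin{align*}
y'&=\kappa(Y-y)/x+2cy,\\
Y'&=(\kappa+1)(Y-y)/x-2cY .
\end{align*}
This is a linear system on $x>0$, so the vector $(y,Y)$ never vanishes there. It starts in the first quadrant. At $Y=0$ we have $Y'=-(\kappa+1)y/x$, and at $y=0$ we have $y'=\kappa Y/x$. So the vector crosses the axes transversally and only clockwise. The positive zeros of $Y$ and $y$ are therefore simple and alternate, starting with a zero of $Y$.

Let $K_k$ be the number of positive zeros of $\psi_k$. We have shown that $K_{k+1}-K_k$ is $0$ or $1$. Since $\psi_k(0)>0$ and $\psi_k(\infty)=(-1)^k$, the number $K_k$ has the parity of $k$. Hence $K_n=n$, and there are $2n$ real zeros.

For the complex zeros, take the real part of (\ref{w1}) with $\psi=\psi_n$ and continue it analytically:
\begin{equation}
(Z\psi)''=4Z\psi-2\psi\,(m+Z\psi^2). \label{ode}
\end{equation}
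Here $m=Z+\tau'/\tau$ up to a constant. Let $Z_0$ be a zero of $\tau(Z,0)$ of multiplicity $\mu$. By (\ref{tau}), $\psi\simeq a/(Z-Z_0)$ with $a^2=-\mu$. The third-order poles in (\ref{ode}) give $a^2=-1$, so $\mu=1$. Thus $\psi$ has $n(n+1)$ simple poles and, being finite and nonzero at infinity, equally many zeros.

Near a zero $Z_a$, which is not $0$, Eq.~(\ref{ode}) is a regular linear equation $y''=(4-2m/Z-2\psi^2)y$ for $y=Z\psi$. So the zero is simple, and $Z_a\psi''+2\psi'=0$ there. Equation (\ref{nls}) then gives $\psi_t=-i\psi'/Z_a$, that is, $\dot Z_a=i/Z_a$. For real $Z_a$ this also gives the index. \hfill$\square$

\emph{Proof of (b).} We use a third Lax equation, in the variable $\lambda$. Such equations underlie the RW of infinite order \cite{BLM}, and Darboux steps act on them as Schlesinger transformations \cite{Jimbo}. Put
\begin{align*}
B_0&=(2t\lambda^2+x\lambda+t)\,U|_{\psi=1}+\tfrac i2\sigma_1,\\
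B_{k+1}&=TB_kT^{-1}+iS .
\end{align*}
With the Lax pair of $\psi_k$, these matrices satisfy
\begin{equation}
\begin{aligned}
\partial_xB_k-(1+\lambda^2)U_\lambda&=[U,B_k],\\
\partial_tB_k-(1+\lambda^2)V_\lambda&=[V,B_k].
\end{aligned}\label{iso}
\end{equation}
For $k=0$ this is a direct check. It persists because the recursion is the gauge transformation of $B_k/(1+\lambda^2)$ by $T/\sqrt{1+\lambda^2}$. The $B_k$ are traceless, and $B_k(\bar\lambda)^\dagger=-B_k(\lambda)$.

At the origin $S=\sigma_1$, so $B_k=i\kappa\sigma_1$ there. Suppose $B_k$ is a polynomial in $\lambda$. By (\ref{iso}), $B_k(i)$ evolves by conjugation. Hence everywhere
\[
\det B_k(i)=\kappa^2,\qquad B_k(i)\varphi=i\kappa\varphi .
\]
The second relation gives $(1-S)B_k(i)(1+S)=0$, which removes the pole of $B_{k+1}$ at $\lambda=i$. The pole at $-i$ is removed by symmetry. So every $B_k$ is a polynomial. Expanding the recursion at large $\lambda$, with $Q_{k+1}=Q_k+[\sigma_3,S]$, shows that
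\begin{equation}
B_k=(1+\lambda^2)\big[2tQ_k-i(x+2\lambda t)\sigma_3\big]+\lambda u+v , \label{form}
\end{equation}
where $u,v$ are traceless, anti-Hermitian and independent of $\lambda$.

On such matrices $\|X\|^2=\det X$ is a Euclidean norm. The relation $\det(iu+v)=\kappa^2$ says that $u\perp v$ and $\|v\|^2=\kappa^2+\|u\|^2$. Hence $\|\lambda u+v\|\ge\kappa$ for real $\lambda$.

Now suppose that $\psi_n=0$ at a point with $t\ne0$, and set $\lambda=-x/2t$. The bracket in (\ref{form}) vanishes for $k=n$, so $\|B_n\|\ge n+\frac12$. For real $\lambda$ the matrix $T$ is a multiple of a unitary matrix, so
\begin{equation}
\|B_{k+1}\|\le\|B_k\|+1 . \label{tri}
\end{equation}
It follows that $\|B_1\|\ge\frac32$. The first Darboux step has $\sigma=-1+2(1+2it)/\tau_1$ and $c=4x/\tau_1$. Since $T$ commutes with $S$, we have $\|B_1\|=\|B_0+iS\|$, and substitution gives
\[
\|B_1\|^2-\tfrac94=\Big(t^2+\frac{x^2}4\Big)\Big(1-\frac{16}{\tau_1}\Big).
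\]
Therefore $\tau_1\ge16$, that is, $x^2+t^2\ge15/4$. \hfill$\square$

On zero background the same argument covers the whole plane. The chain starting from $\psi_0=0$ gives the highest multiple-pole solitons \cite{BB}. It has $\kappa=k$ and $B_0=-i(1+\lambda^2)(x+2\lambda t)\sigma_3$, which vanishes at $\lambda=-x/2t$. A zero of $\psi_n$ with $t\neq0$ would force equality in (\ref{tri}) at every step. All the matrices $S$ would then coincide at that point, giving $\psi_n=n\psi_1$. The one-soliton $\psi_1$ has no zeros, so these waves can vanish only at $t=0$.

\emph{Conclusion and discussion}---The collision mechanism of Ref.~\cite{Zhao} is necessary. A wave cannot rise from a uniform background and return to it without vanishing somewhere, whatever the nonlinearity or the dimension. In one dimension, Eq.~(\ref{sum}) measures the effect: the signed mass between the collisions is fixed by the time integral of the kinetic and flow energies. The finite form (\ref{balance}) needs no localization and contains only the field and its first derivatives. It can therefore be tested with phase-resolved data such as those of Ref.~\cite{Xu}.

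Our results have three limits. Theorems 2 and 3 are necessary conditions, and do not assert that localized waves exist for a given $f$. For general parameters, (\ref{bounds}) bounds the weighted sum of the collisions but gives no lower bound on their number beyond two. For the highest RW we have not excluded collisions with $t\ne0$ outside the disc of Theorem 5(b). We conjecture that there are none, and that every RW of order $n$ has at least $2n$ collisions.

\end{document}
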